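# Harmonic maps of finite uniton number, by triangularization

Claude

*Autonomous unpublished manuscript*

## Introduction

Our aim is to give a short, elementary proof of the theorem of Burstall and Guest [Bu-Gu] which classifies harmonic maps of finite uniton number from a Riemann surface to a compact Lie group or inner symmetric space. The same argument yields their bounds on the uniton number and their Weierstrass formula.

Uhlenbeck [Uh] encoded a harmonic map into a compact group $G$ by an *extended solution* $\Phi$, with values in the loop group of $G$. For harmonic two-spheres she showed that $\Phi$ may be taken to be a Laurent polynomial in the loop parameter $\lambda$. She and Segal [Se] bounded its degree when $G=U_n$. The main result of [Bu-Gu] (Theorem 4.5, with Theorem 5.4 for symmetric spaces) treats every $G$ with trivial centre. It says that, after multiplication by a constant loop, $\Phi$ maps the complement of a discrete set into one of finitely many Bruhat manifolds $U_\xi$, indexed by the canonical elements $\xi$ of [Bu-Ra].

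The original proof begins with the Bruhat decomposition of the loop group. It uses the algebraic geometry of the closures of the pieces to find the piece in which $\Phi$ generically lies. It then lifts $\Phi$ to a group acting transitively on that piece, and compares two filtrations of the Lie algebra. The Weierstrass formula comes afterwards, from coordinates on $U_\xi$. The later accounts for general $G$ known to us ([Gu2], [Co-Pa], [Do-Wa]) rest on this argument. For classical groups there are also approaches through the Grassmannian model ([Gu1], [Sv-Wo]).

We proceed in the opposite order. Fix a Borel subgroup, independently of $\Phi$. Column reduction makes each loop $\Phi(z)$ triangular, and Cramer's rule shows that the unipotent part $F(z)$ is meromorphic. The extended solution equation becomes
$$dF=\lambda^{-1}F\,dF_1,$$
with $F_1$ strictly triangular. This is already the Weierstrass formula. Conjugation by one homomorphism $\gamma_\xi$ now cancels the factor $\lambda^{-1}$, so the conjugated solution with initial value $e$ has no pole at $\lambda=0$. That is the classification theorem.

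The whole proof consists of Lemma 2.1, Theorem 2.2 and Proposition 3.1. It uses no Bruhat decomposition, Schubert varieties or Morse theory. The one theorem on loop groups that we quote is the factorization $\gamma=\gamma_u\gamma_+$, which is needed to define $U_\xi$ as an orbit in the first place.

What is new is the argument, and several of its ingredients have precedents. Lemma 2.1 is the Iwasawa decomposition over a local field [Iw-Ma], with a standard proof; its pieces are the semi-infinite orbits of [Mi-Vi]. The subbundle in Theorem 2.2 is Segal's [Se], and the passage to a potential with the single term $\lambda^{-1}$ is due to Dorfmeister, Pedit and Wu [Do-Pe-Wu]. That this potential can be taken to be nilpotent was deduced from the Bruhat theory in Appendix B of [Bu-Gu], and developed in [Gu2] and [Do-Wa]; here it is proved directly. Proposition 3.1 replaces the step of [Bu-Gu] in which an auxiliary map is shown to be constant.

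After fixing notation in §1, we obtain the triangular form in §2. In §3 we deduce the classification for Lie groups, and also recover the particular canonical element which [Bu-Gu] attaches to a given Bruhat type. Symmetric spaces are treated in §4.

## §1 Review of loops and extended solutions

### Roots

Let $G$ be a compact connected Lie group, embedded in some $SU_n$. When $G$ has trivial centre, we always use the adjoint representation for this purpose. The complexification $G^{\mathbf C}$ is an algebraic subgroup of $SL_n\mathbf C$.

Choose a maximal torus $T$ and a system of positive roots. Put
$$\mathfrak n=\bigoplus_{\alpha>0}\mathfrak g_\alpha,\qquad N=\exp\mathfrak n,\qquad B=NT^{\mathbf C}.$$
We use the following textbook facts. The groups $N$ and $B$ are algebraic, and $G^{\mathbf C}/B$ is a projective variety. The maps $\exp:\mathfrak n\to N$ and $N\times T^{\mathbf C}\to B$ are isomorphisms of varieties.

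Let $I$ be the integer lattice of $T$. Each $\xi\in I$ gives a homomorphism $\gamma_\xi:\mathbf C^*\to T^{\mathbf C}$, with $\gamma_\xi(e^{\sqrt{-1}\,t})=\exp t\xi$. On $\mathfrak g_\alpha$, the operator $\operatorname{Ad}\gamma_\xi$ is multiplication by $\lambda^{\langle\alpha,\xi\rangle}$, where $\langle\alpha,\xi\rangle=\alpha(\xi)/\sqrt{-1}$. Let $I'$ consist of those $\xi\in I$ with $\langle\alpha,\xi\rangle\ge0$ for all $\alpha>0$. For $\xi\in I'$ put
$$\mathfrak n_\xi=\bigoplus_{\langle\alpha,\xi\rangle>0}\mathfrak g_\alpha,\qquad r(\xi)=\max_\alpha\,\langle\alpha,\xi\rangle .$$

If $G$ has trivial centre, $I$ has a basis $\xi_1,\dots,\xi_l$ dual to the simple roots $\alpha_1,\dots,\alpha_l$.

*Definition:* A *canonical element* is a (possibly empty) sum of distinct $\xi_i$. We write $\rho=\xi_1+\dots+\xi_l$.

### Algebraic loops

Let $\Lambda$ be the group of Laurent polynomial maps $\mathbf C^*\to G^{\mathbf C}$. We need three subgroups:

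- $\Lambda^+$, the loops which are polynomial in $\lambda$;
- $\Lambda^-N$, the $N$-valued loops which are polynomial in $\lambda^{-1}$, with constant term $e$;
- $\Omega$, the loops $\gamma$ with $\gamma(S^1)\subseteq G$ and $\gamma(1)=e$.

Note that $\Lambda^-N\cap\Lambda^+=\{e\}$. The *degree* of $\gamma\in\Omega$ is the least $k$ such that $\gamma$ involves only powers $\lambda^j$ with $|j|\le k$. We write $\Omega^k$ for the set of loops of degree at most $k$. When $G$ has trivial centre, this is the set $\Omega^k_{\rm alg}G$ of [Bu-Gu].

**Theorem 1.1** ([Pr-Se], Chapter 8). *Each $a\in\Lambda$ factors uniquely as $a=a_ua_+$, with $a_u\in\Omega$ and $a_+\in\Lambda^+$.*

This is usually stated for smooth loops. If $a\in\Lambda$, then $a_u=aa_+^{-1}$ and $a_u^*=a_+a^{-1}$ both have finitely many negative Fourier coefficients, so the two factors lie in $\Lambda$.

*Definition:* For $\xi\in I'$, the *Bruhat manifold* $U_\xi$ is
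$$U_\xi=\{(a\gamma_\xi)_u \mid a\in\Lambda^+\}=\Omega\cap\Lambda^+\gamma_\xi\Lambda^+ .$$

Pressley [Pr] identified this set with an unstable manifold of the energy functional, but we shall not need that description.

### Extended solutions

Let $M$ be a connected Riemann surface. Discrete subsets of $M$ are understood to be closed, so their complements are connected.

*Definition:* An *extended solution of finite uniton number* is a smooth map $\Phi:M\to\Omega^k$, for some $k$, such that in each local coordinate
$$\Phi^{-1}\Phi_z=\tfrac12(1-\lambda^{-1})A,\qquad \Phi^{-1}\Phi_{\bar z}=\tfrac12(1-\lambda)\bar A, \tag{E}$$
where $A$ is $\mathfrak g^{\mathbf C}$-valued and independent of $\lambda$. (The second equation is the conjugate of the first.)

The map $\phi=\Phi|_{\lambda=-1}$ is then harmonic. Up to left translation, every harmonic map $S^2\to G$ arises in this way ([Uh], Theorems 2.2 and 11.5). The *minimal uniton number* $r(\phi)$ is the least $k$ such that $\gamma\operatorname{Ad}\Phi$ has degree at most $k$ at every point, for some algebraic based loop $\gamma$ in $\operatorname{Ad}G$.

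## §2 The triangular form

### A single loop

We consider holomorphic maps from a punctured neighbourhood of $\lambda=0$ to $G^{\mathbf C}$. Such a germ is *meromorphic* if its entries have at worst poles at $0$, and *regular* if they are holomorphic there. Since $G^{\mathbf C}$ is closed in $SL_n\mathbf C$, the regular germs form a group. An element of $\Lambda$ is regular exactly when it lies in $\Lambda^+$.

**Lemma 2.1.**

(1) *Every meromorphic $N$-valued germ has the form $F\nu_+$, with $F\in\Lambda^-N$ and $\nu_+$ regular and $N$-valued.*

(2) *Every $a\in\Lambda$ has the form $\gamma_\mu Fh$, with $\mu\in I$, $F\in\Lambda^-N$ and $h\in\Lambda^+$.*

*Proof.* (1) Let $N_j\subseteq N$ be the subgroup corresponding to the roots of height at least $j$. Suppose that the germ $\nu$ takes values in $N_j$. Write $\log\nu=X_-+X_+$, where $X_-$ is the principal part at $0$. Since $N_j/N_{j+1}$ is abelian, $\exp(-X_-)\,\nu\exp(-X_+)$ takes values in $N_{j+1}$. Repeat until $N_j$ is trivial.

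(2) The rational curve $\lambda\mapsto a(\lambda)^{-1}B$ in the projective variety $G^{\mathbf C}/B$ extends over $\lambda=0$. Lift it near $0$ to a regular germ $g$. Then $ag$ is $B$-valued, so $ag=\nu t$, with $\nu$ and $t$ meromorphic germs in $N$ and $T^{\mathbf C}$. As $T^{\mathbf C}$ is a product of copies of $\mathbf C^*$, we have $t=\gamma_\mu t_0$ with $\mu\in I$ and $t_0$ regular. By (1), $\gamma_\mu^{-1}\nu\gamma_\mu=F\nu_+$. Hence
$$h=F^{-1}\gamma_\mu^{-1}a=\nu_+t_0g^{-1}$$
lies in $\Lambda$ and is regular. ∎

Since $\Lambda^-N\cap\Lambda^+=\{e\}$, the factors $F$ and $h$ in (2) are determined by $a$ and $\mu$.

### An extended solution

Let $\Phi:M\to\Omega^k$ be an extended solution. By Lemma 2.1, $M$ is the union of the countably many sets
$$S_\mu=\{z\in M\mid \Phi(z)\in\gamma_\mu\,(\Lambda^-N)\,\Lambda^+\},\qquad \mu\in I .$$
At least one of them is therefore uncountable.

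**Theorem 2.2.** *Let $S_\mu$ be uncountable. Then $D=M-S_\mu$ is discrete. In the factorization $\Phi=\gamma_\mu Fh$ on $M-D$, we have*
$$F=e+\lambda^{-1}F_1+\dots+\lambda^{-m}F_m$$
*for some $m$, where the $F_j$ are meromorphic on $M$ and holomorphic on $M-D$. Moreover $F_1$ is $\mathfrak n$-valued, and*
$$F^{-1}dF=\lambda^{-1}dF_1. \tag{W}$$

*Proof.* Give $H=\mathbf C^n[\lambda,\lambda^{-1}]$ its $L^2$ inner product. Write $H=H_+\oplus H_-$, with $H_+=\mathbf C^n[\lambda]$ and $H_-=\lambda^{-1}\mathbf C^n[\lambda^{-1}]$, and let $\pi$ be the projection onto $H_+$. Put $\Psi=\gamma_\mu^{-1}\Phi$ and $W=\Psi H_+$. If $m\ge1$ bounds the degree of $\Psi$, then
$$\lambda^mH_+\subseteq W\subseteq\lambda^{-m}H_+ .$$
Hence $W=V\oplus\lambda^mH_+$, where $V=W\cap E$ and $E=\bigoplus_{-m\le j<m}\lambda^j\mathbf C^n$.

The orthogonal projection of $E$ onto $V$ is $\Psi\pi\Psi^{-1}$, so $V$ is a smooth subbundle of $M\times E$. A section of $V$ has the form $\Psi p$ with $p$ polynomial in $\lambda$, and by (E)
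$$(\Psi p)_{\bar z}=\Psi\,(\Phi^{-1}\Phi_{\bar z}\,p+p_{\bar z})\in W .$$
Thus $V$ is a holomorphic subbundle, and $\pi:V\to E\cap H_+$ is a holomorphic bundle map.

For $z\in S_\mu$ we have $W=FH_+$ and $H_-=FH_-$, so $H=W\oplus H_-$. At such a point $\pi:V\to E\cap H_+$ is therefore bijective, and its inverse satisfies
$$Fv=\pi^{-1}v\qquad(v\in\mathbf C^n). \tag{1}$$
So the determinant of this bundle map has a discrete zero set $D$, disjoint from $S_\mu$. Use (1) to define $F$ on all of $M-D$. It has the stated shape, and its coefficients are meromorphic on $M$ by Cramer's rule.

For each $\lambda\neq0$, the polynomial equations defining $N$ are satisfied by $F(z,\lambda)$ for uncountably many $z$, hence for all $z\in M-D$. So $F(z)\in\Lambda^-N$, and in particular $F_1(z)\in\mathfrak n$. By (1), the loop $\Psi^{-1}F$ maps $\mathbf C^n$ into $H_+$, so it lies in $\Lambda^+$. This proves that $M-D=S_\mu$.

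Finally, $h=F^{-1}\Psi$ is smooth on $M-D$, and
$$F^{-1}dF=h\,(\Phi^{-1}d\Phi)\,h^{-1}-dh\,h^{-1}.$$
By (E), the right side has at most a simple pole at $\lambda=0$. The left side is $\lambda^{-1}dF_1$ plus terms in $\lambda^{-2},\lambda^{-3},\dots$. Those terms must vanish, which gives (W). ∎

## §3 Harmonic maps into Lie groups

### Classification by canonical elements

We keep the notation of Theorem 2.2, and fix a point $z_0\in M-D$.

**Proposition 3.1.** *Let $\xi\in I'$, and suppose that $F_1$ takes values in $\mathfrak n_\xi$. Put*
$$\delta=\gamma_\mu F(z_0)\gamma_\xi^{-1},\qquad \gamma=(\delta_u)^{-1}\in\Omega .$$
*Then $\gamma\Phi(M-D)\subseteq U_\xi$.*

*Proof.* Let $Y=\gamma_\xi F(z_0)^{-1}F\gamma_\xi^{-1}$. By (W),
$$dY=Y\cdot\lambda^{-1}\operatorname{Ad}(\gamma_\xi)\,dF_1,\qquad Y(z_0)=e .$$
On $\mathfrak n_\xi$, the operator $\operatorname{Ad}\gamma_\xi$ multiplies each root space by a positive power of $\lambda$. So this linear differential equation has coefficients polynomial in $\lambda$. Solving it along paths in $M-D$ shows that $Y(z)$ is entire in $\lambda$, that is, $Y(z)\in\Lambda^+$. Since $\Phi=\delta Y\gamma_\xi h$, we obtain
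$$\gamma\Phi=\delta_+Y\gamma_\xi h\in\Lambda^+\gamma_\xi\Lambda^+ .\qquad ∎$$

The main theorem (Theorem 4.5 of [Bu-Gu]) follows at once.

**Theorem 3.2.** *Let $G$ have trivial centre, and let $\Phi:M\to\Omega^k$ be an extended solution. There are a canonical element $\xi$, a loop $\gamma\in\Omega$ and a discrete set $D\subset M$ with $\gamma\Phi(M-D)\subseteq U_\xi$.*

*Proof.* Proposition 3.1 applies to every canonical $\xi$ for which $F_1$ is $\mathfrak n_\xi$-valued. There is always such an element, because $\mathfrak n_\rho=\mathfrak n$. ∎

*Example.* For $G=PSU_3$, write loops as $3\times3$ matrices modulo scalars, so that $\gamma_\rho=\operatorname{diag}(\lambda^2,\lambda,1)$. Suppose that $F(z_0)=e$, and let $a,b,c$ be the entries of $F_1$ above the diagonal. Then (W) gives
$$F=\begin{pmatrix}1&\lambda^{-1}a&\lambda^{-1}b+\lambda^{-2}\int_{z_0}^z a\,dc\\0&1&\lambda^{-1}c\\0&0&1\end{pmatrix},\qquad 
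Y=\begin{pmatrix}1&a&\lambda b+\int_{z_0}^z a\,dc\\0&1&c\\0&0&1\end{pmatrix}.$$

### The minimal uniton number

**Lemma 3.3.** *If $G$ has trivial centre, every loop in $U_\xi$ has degree $r(\xi)$.*

*Proof.* In the adjoint representation, $\gamma_\xi$ has a pole of order $r(\xi)$ at $0$. Multiplication on either side by elements of $\Lambda^+$ does not change this order. For a loop in $\Omega$, the coefficients of $\lambda^j$ and $\lambda^{-j}$ in this representation are complex conjugates. ∎

**Corollary 3.4.** *Let $G$ be any compact connected Lie group, and let $\phi:M\to G$ come from an extended solution of finite uniton number. Then $r(\phi)$ is at most the greatest height of a root of $G$.*

*Proof.* Apply Theorem 3.2 to $\operatorname{Ad}\Phi$, with $\xi=\rho$. By Lemma 3.3 and continuity, $\gamma\operatorname{Ad}\Phi$ has degree at most $r(\rho)$ on all of $M$. The height of a root $\alpha$ is $\langle\alpha,\rho\rangle$. ∎

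This is Corollary 4.6 of [Bu-Gu], where the bound is also shown to be sharp.

### The Weierstrass formula

Theorem 4.10 of [Bu-Gu] needs only §2.

**Corollary 3.5.** *Up to left translation, every harmonic map $S^2\to G$ is obtained from finitely many rational functions by finitely many integrations and algebraic operations.*

*Proof.* The entries of $F_1$ are rational functions. Equation (W) says that $F_{j+1}=\int F_j\,dF_1$, and so gives $F_2,\dots,F_m$, for suitable constants of integration.

We then know the space $W'=\gamma_\mu FH_+=\Phi H_+$. The orthogonal complement of $\lambda W'$ in $W'$ is $\Phi\,\mathbf C^n$. It is found by finite dimensional linear algebra, since $W'$ and $\lambda W'$ both lie between $\lambda^{k+1}H_+$ and $\lambda^{-k}H_+$. If the columns of a matrix $a(\lambda)$ form a basis of this complement, then $\Phi=a(\lambda)a(1)^{-1}$. ∎

### Comparison with the Bruhat type

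The proof in [Bu-Gu] produces a particular canonical element. If $\Phi$ lies in $U_\zeta$ off a discrete set, it gives
$$\zeta_{\rm can}=\sum_{\langle\alpha_i,\zeta\rangle>0}\xi_i .$$
To recover this, we put $\Phi$ in general position with respect to $B$. Replacing $\Phi$ by $g\Phi g^{-1}$, with $g\in G$, is harmless, because each $U_\xi$ and each $\Omega^k$ is invariant under such conjugation.

**Proposition 3.6.** *Let $\zeta\in I'$, and suppose that $\Phi(z)\in U_\zeta$ for uncountably many $z$. After conjugating $\Phi$ by an element of $G$, we may take $\mu=\zeta$ in Theorem 2.2. Then $\gamma_\zeta F\gamma_\zeta^{-1}$ takes values in $\Lambda^+$, and $F_1$ takes values in $\mathfrak n_\zeta$.*

*Proof.* Let $B^-$ be the Borel subgroup opposite to $B$. Multiplication identifies $N\times B^-$ with an open subset of $G^{\mathbf C}$. Since $G$ acts transitively on the compact space $G^{\mathbf C}/B^-$, finitely many left translates of $NB^-$ by elements of $G$ cover $G^{\mathbf C}$. So after conjugation there are uncountably many $z$ for which
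$$\Phi(z)=a\gamma_\zeta a',\qquad a,a'\in\Lambda^+,\quad a(0)\in NB^- .$$

For such a point $z$, write $a=\nu b$, with $\nu$ and $b$ regular germs in $N$ and $B^-$. As $\zeta\in I'$, the germ $\gamma_\zeta^{-1}b\gamma_\zeta$ is regular. By Lemma 2.1(1), $\gamma_\zeta^{-1}\nu\gamma_\zeta=F\nu_+$. Therefore
$$\Phi(z)=\gamma_\zeta F\cdot\nu_+(\gamma_\zeta^{-1}b\gamma_\zeta)a',$$
which shows that $z\in S_\zeta$ and that $F=F(z)$.

Again because $\zeta\in I'$, the germ $\gamma_\zeta F\gamma_\zeta^{-1}=\nu\,\gamma_\zeta\nu_+^{-1}\gamma_\zeta^{-1}$ is regular. By the identity theorem, $\gamma_\zeta F(z)\gamma_\zeta^{-1}$ is then regular for every $z\in M-D$. Its logarithm
$$\operatorname{Ad}(\gamma_\zeta)\log F=\operatorname{Ad}(\gamma_\zeta)(\lambda^{-1}F_1+\cdots)$$
thus has no pole. So $F_1$ has no component in any $\mathfrak g_\alpha$ with $\langle\alpha,\zeta\rangle=0$. ∎

**Corollary 3.7.** *In Theorem 3.2, if $\Phi$ lies in $U_\zeta$ off a discrete set, we may take $\xi=\zeta_{\rm can}$.*

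*Proof.* We have $\mathfrak n_{\zeta_{\rm can}}=\mathfrak n_\zeta$. Apply Propositions 3.6 and 3.1. ∎

## §4 Harmonic maps into symmetric spaces

Let $G$ have trivial centre. The components of $\{g\in G\mid g^2=e\}$ are conjugacy classes, and they are totally geodesic inner symmetric spaces. For $\xi\in I$, let $X_\xi$ be the conjugacy class of $\gamma_\xi(-1)$.

*Definition:* An extended solution $\Phi$, with harmonic map $\phi$, is *symmetric* if $\Phi(z,-\lambda)=\Phi(z,\lambda)\phi(z)$.

These are the extended solutions fixed by the involution used in §5 of [Bu-Gu]. For $\mu\in I$, define a canonical element by
$$\mu_{\rm odd}=\sum_{\langle\alpha_i,\mu\rangle\ {\rm odd}}\xi_i .$$

**Theorem 4.1.** *Let $\Phi:M\to\Omega^k$ be a symmetric extended solution.*

(1) *There are a canonical element $\xi$, a loop $\gamma\in\Omega$ with $\gamma(-1)=e$, and a discrete set $D$, such that $\gamma\Phi$ is symmetric, $\gamma\Phi(M-D)\subseteq U_\xi$, and $\phi(M)\subseteq X_\xi$.*

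(2) *If $\Phi$ lies in $U_\zeta$ off a discrete set, we may take $\xi=\zeta_{\rm odd}$ and $\gamma\in\Omega^k$.*

*Proof.* (1) Take $\Phi=\gamma_\mu Fh$ as in Theorem 2.2, and let $\xi=\mu_{\rm odd}$. Since $\mu-\xi\in2I$, the element $s=\gamma_\mu(-1)$ equals $\gamma_\xi(-1)$, and $s^2=e$. Symmetry gives
$$\bigl(sF(-\lambda)s\bigr)\bigl(s\,h(-\lambda)\bigr)=F(\lambda)\bigl(h(\lambda)\phi\bigr).$$
By uniqueness of the factors,
$$sF(-\lambda)s=F(\lambda),\qquad s\,h(-\lambda)=h(\lambda)\phi. \tag{2}$$

The first equation gives $\operatorname{Ad}(s)F_1=-F_1$. So $F_1$ involves only positive roots $\alpha$ with $\langle\alpha,\xi\rangle$ odd, and hence takes values in $\mathfrak n_\xi$. Proposition 3.1 now applies.

The same equation shows that $\delta=\gamma_\mu F(z_0)\gamma_\xi^{-1}$ is a function of $\lambda^2$. Applying Theorem 1.1 in the variable $\lambda^2$, we see that $\gamma=(\delta_u)^{-1}$ is also a function of $\lambda^2$. Therefore $\gamma(-1)=e$ and $\gamma\Phi$ is symmetric.

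At $\lambda=0$, the second equation of (2) says that $\phi(z)$ is conjugate to $s$ in $G^{\mathbf C}$. It is then conjugate to $s$ in $G$, because the characters of $G$ extend to $G^{\mathbf C}$ and separate conjugacy classes. By continuity, $\phi(M)\subseteq X_\xi$.

(2) Conjugation by $G$ preserves symmetry, so by Proposition 3.6 we may run the proof of (1) with $\mu=\zeta$. Then $\zeta-\xi\in I'$, and
$$\delta=\bigl(\gamma_\zeta F(z_0)\gamma_\zeta^{-1}\bigr)\gamma_{\zeta-\xi}\in\Lambda^+\gamma_{\zeta-\xi}.$$
Thus $\gamma^{-1}\in U_{\zeta-\xi}$. By Lemma 3.3, $\gamma$ has degree $r(\zeta-\xi)\le r(\zeta)\le k$. ∎

This contains Theorem 5.4 of [Bu-Gu]. The exceptional set there is first enlarged so that, outside it, $\Phi(z)\in a\gamma_\zeta\Lambda^+$ with $a\in\Lambda^+$ and $a(0)\in N$. In that situation Proposition 3.6 needs no conjugation, and our set $D$ is contained in theirs.

We finish with the bound for symmetric spaces (Corollary 5.5 of [Bu-Gu]).

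**Corollary 4.2.** *Let $X$ be a component of $\{g\in G\mid g^2=e\}$, and let $\phi:M\to X$ come from an extended solution $\Phi$ of finite uniton number. Then*
$$r(\phi)\le\max\{r(\xi)\mid \xi\ \text{canonical},\ X_\xi=X\}.$$

*Proof.* Fix $z_1\in M$. Since $\phi(z_1)$ lies in a torus and has square $e$, it equals $\gamma_0(-1)$ for some homomorphism $\gamma_0\in\Omega$. Replacing $\Phi$ by $\gamma_0\Phi(z_1)^{-1}\Phi$, which does not change $\phi$, we may assume that $\Phi(z_1)=\gamma_0$.

In (E) we have $A=\phi^{-1}\phi_z$, and $\phi^2=e$ gives $\phi^{-1}A\phi=-A$. It follows that $\Phi(z,-\lambda)\phi(z)$ satisfies (E) with the same $A$. It agrees with $\Phi$ at $z_1$, and hence everywhere, so $\Phi$ is symmetric. Now apply Theorem 4.1(1) and Lemma 3.3. ∎
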